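\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{introconj}{Conjecture}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{setup}[prop]{Setup}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Hasse--Schmidt jet differentials without Morse inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 32Q45}
\keywords{Jet differentials, varieties of general type, asymptotic cohomology}

\begin{document}

\begin{abstract}
Demailly proved that a complex projective manifold of general type carries many Green--Griffiths jet differentials, and Cadorel extended this to Hasse--Schmidt jet differentials in any characteristic. Both proofs rest on Morse inequalities. We give a short proof that uses none. On a birational model, the jet bundle is filtered by line bundles which are close, on average, to a single multiple of the canonical bundle, and nearby line bundles have nearly the same cohomology. The argument also gives the asymptotic volume of the jet algebra, in every characteristic.
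\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Jet differentials and entire curves}

An \emph{entire curve} in a complex manifold $X$ is a non-constant holomorphic map $\mathbb{C}\to X$. Much of the work on such curves is directed at the following problem.

\begin{introconj}[Green--Griffiths \cite{GG80}, Lang]
On a complex projective manifold of general type, some proper algebraic subset contains all the entire curves.
\end{introconj}

Green and Griffiths introduced vector bundles $E^{GG}_{k,m}\Omega_X$ whose sections are polynomial differential operators of order $k$ and weight $m$ on germs of curves. A global section that vanishes along an ample divisor annihilates every entire curve \cite{SY96, Dem97}, so the first task is to find such sections. This was done for surfaces of general type in \cite{GG80}, for smooth projective hypersurfaces of general type by Merker \cite{Mer15}, and in general by Demailly \cite{Dem11}. Cadorel \cite{Cad26} then gave an algebraic proof. It applies in any characteristic to the Hasse--Schmidt bundles $E_{k,m}:=E^{HS}_{k,m}\Omega_X$, which over $\mathbb{C}$ are those of Green and Griffiths.

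\begin{introthm}[{\cite{Dem11} over $\mathbb{C}$; \cite[Theorem 5.0.1]{Cad26}}]\label{thm:known}
Let $X$ be a smooth projective variety of general type, of dimension $n\geq 1$, over an algebraically closed field. For $k$ large, the algebra $E_{k,\bullet}$ is big: there is $c_k>0$ such that $h^0(X,E_{k,m})\geq c_k\,m^{n+nk-1}$ for all large and sufficiently divisible $m$. Moreover, if $A$ is an ample divisor, then $H^0(X,E_{k,m}\otimes\OO(-A))\neq0$ for $m\gg k\gg1$.
\end{introthm}

\subsection{Main results}

We give an elementary proof of Theorem~\ref{thm:known}, in the following form, which needs no divisibility condition on $m$. Theorem~\ref{thm:known} consists of the cases $M=\OO_X$ and $M=\OO(-A)$.

\begin{introthm}\label{thm:main}
Let $X$ be as in Theorem~\ref{thm:known}. For every large enough $k$ there is $c_k>0$ such that, for every line bundle $M$ on $X$,
\[
h^0(X,E_{k,m}\otimes M)\geq c_k\,m^{n+nk-1}\qquad\text{for all large enough } m.
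\]
\end{introthm}

The method loses nothing in the leading term. Define the volumes
\[
\vol(K_X)=\limsup_{t\to\infty}\frac{h^0(X,tK_X)}{t^n/n!},
\qquad
\vol(E_{k,\bullet})=\limsup_{m\to\infty}\frac{h^0(X,E_{k,m})}{m^{n+nk-1}/(n+nk-1)!}.
\]

\begin{introthm}\label{thm:vol}
Let $X$ be as in Theorem~\ref{thm:known}. For every $\epsilon>0$ there is $C_\epsilon>0$ such that, for all $k\geq2$,
\begin{equation}\label{eq:introvol}
\liminf_{m\to\infty}\frac{h^0(X,E_{k,m})}{m^{n+nk-1}/(n+nk-1)!}
\geq\frac{(\log k)^n}{n!\,(k!)^n}\Big(\vol(K_X)-\epsilon-\frac{C_\epsilon}{\log k}\Big).
\end{equation}
Moreover, $\displaystyle\vol(E_{k,\bullet})\sim\frac{(\log k)^n}{n!\,(k!)^n}\vol(K_X)$ as $k\to\infty$.
\end{introthm}

Over $\mathbb{C}$, the lower bound is Demailly's, and Cadorel recovers it in \cite[Theorem 5]{Cad26}.

\subsubsection*{The earlier proofs}
Demailly constructs a metric on the tautological bundle of the projectivized jet space and applies his holomorphic Morse inequalities. He then shows that the resulting curvature integral is governed by $K_X$ when $k$ is large. Cadorel reduces to a sum of line bundles. He estimates $h^0-h^1$ for each of them by new Morse inequalities attached to stratifications, and makes these estimates uniform on narrow cones of exponents. Summing gives the integral of a piecewise polynomial function over a simplex, which again is governed by $K_X$. In both proofs the cohomology is estimated first, and the averaging comes afterwards.

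\subsubsection*{Averaging first}
We reverse this order. Suppose for the moment that $K_X$ is ample, and that $\Omega_X$ is filtered by line bundles $L_1,\dots,L_n$, so that $\sum L_i=K_X$. The proof has three steps.
\begin{enumerate}
\item The bundle $E_{k,m}$ is filtered by line bundles $b_1L_1+\dots+b_nL_n$, one for each monomial of weight $m$ in the derivatives of the coordinates.
\item On average, each $b_i$ equals $\tau=\frac{m}{nk}\big(1+\frac12+\dots+\frac1k\big)$ up to an error $O(\tau/\log k)$.
\item For coefficients of size $\tau$, changing one $b_i$ by $1$ changes $h^0$ and $h^1$ by $O(\tau^{n-1})$.
\end{enumerate}
The average of $h^0-h^1$ over these line bundles is therefore $\tau^n\big((K_X^n)/n!+O(1/\log k)\big)$, which is positive for large $k$. In general, the $L_i$ exist on a birational model, and we subtract an effective divisor to pass from big to ample.

Thus the only cohomology we have to compute is that of the multiples of one ample line bundle. Morse inequalities, stratifications, ramified coverings and the subdivision into cones all drop out. We do not reprove the Morse inequalities of \cite{Cad26}, which have an interest of their own.

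\subsubsection*{Origin of the ingredients}
Filtering $E_{k,m}$ and turning sums over monomials into integrals over a simplex go back to \cite{GG80}. The averaging phenomenon, the size of the effective twist and the use of Fujita approximation are due to Demailly \cite{Dem11}. For hypersurfaces, Merker \cite{Mer15} passes to the graded bundle and uses the vanishing of the higher cohomology of Schur bundles with nearly equal rows, a forerunner of (2) and (3). The behaviour of $h^0-h^1$ under filtrations is used in \cite{CDDR24, Cad26}.

The closest work is \cite{Cad26}, from which we take the reduction to line bundles and the random point of the simplex $\Delta^{nk-1}$. For complex logarithmic surfaces, Guo, Hou and Xie \cite[Proposition 2.4]{GHX26} also start by splitting the cotangent bundle on a birational model, and we claim no priority in dimension two. Estimate (3) is standard. It underlies K\"uronya's continuity theorem for asymptotic cohomology \cite{Kur06}, and a version of it serves in \cite[Annex A]{Cad26} to control error terms. Our contribution is to show that this estimate, together with a bound for the moments of $b_i-\tau$, also gives the main term. All three steps are proved below.

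\subsection{Organization of the text}
Section~\ref{sec:filtration} constructs the filtration. Section~\ref{sec:lipschitz} compares the cohomology of nearby line bundles, and Section~\ref{sec:monomials} shows that the exponents $b_i$ are concentrated. Section~\ref{sec:existence} combines these facts to prove Theorems~\ref{thm:main} and~\ref{thm:vol}.

\section*{Notation and terminology}

\begin{itemize}
\item We work over an algebraically closed field $\kk$ of any characteristic. Varieties are integral. Throughout, $X$ is a smooth projective variety of dimension $n\geq1$. It is \emph{of general type} if $\vol(K_X)>0$.
\item Tensor products of line bundles are written additively, and a Cartier divisor also denotes its line bundle.
\item If $P$ is ample on a projective variety $Y$ of dimension $n$, then $(P^n)>0$. By Serre vanishing and the Hilbert polynomial,
\begin{equation}\label{eq:ample}
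(h^0-h^1)(Y,tP)=(P^n)\,\frac{t^n}{n!}+O(t^{n-1})\qquad(t\to\infty).
\end{equation}
\item For a jet order $k\geq2$, we put $N=nk$ and $H_k=1+\frac12+\dots+\frac1k$. Limits in $m$ are always taken with $k$ fixed.
\end{itemize}

\section{Hasse--Schmidt jet differentials and line bundles}\label{sec:filtration}

In this section we bound $h^0(X,E_{k,m})$ from below by a sum involving only line bundles.

\subsection{Main definitions}
The graded $\OO_X$-algebra $E_{k,\bullet}=\bigoplus_m E_{k,m}$ is generated by symbols $d_jf$ of weight $j$, for $1\leq j\leq k$ and $f$ a local function. The relations say that $d_j$ is additive, vanishes on $\kk$, and satisfies
\begin{equation}\label{eq:leibniz}
d_j(fg)=\sum_{l=0}^{j}d_lf\;d_{j-l}g,\qquad\text{where } d_0f=f.
\end{equation}
If $x_1,\dots,x_n$ are \'etale coordinates on an open set $U$, then $E_{k,\bullet}|_U$ is the polynomial algebra over $\OO_U$ in the $N$ variables $d_jx_i$. See \cite[Definition 1.3, Theorem 3.6 and Proposition 5.1]{Voj04}.

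\begin{nota}\label{nota:monomials}
The monomials $\prod(d_jx_i)^{a_{ij}}$ of weight $m$ are indexed by
\[
\Lambda_m=\Big\{a=(a_{ij})_{1\leq i\leq n,\,1\leq j\leq k}\in\mathbb{Z}_{\geq0}^{N}\;:\;\sum_{i,j}j\,a_{ij}=m\Big\}.
\]
For $a\in\Lambda_m$, we let $b_i(a)=\sum_ja_{ij}$.
\end{nota}

\begin{defi}
A \emph{flag model} of $X$ is a birational morphism $\pi:Y\to X$ from a projective variety, together with a filtration of $\pi^*\Omega_X$ by subbundles whose successive quotients are line bundles $L_1,\dots,L_n$.
\end{defi}

Flag models exist: the bundle of complete flags in $\Omega_X$ has a section over a dense open set, and we take for $Y$ the closure of its image. On any flag model, $\sum L_i=\pi^*K_X$. Since $X$ is normal, we also have $\pi_*\OO_Y=\OO_X$ (see \cite[proof of Corollary III.11.4]{Har77}). Hence
\begin{equation}\label{eq:pullback}
H^0(Y,\pi^*V)=H^0(X,V)\qquad\text{for every vector bundle $V$ on $X$.}
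\end{equation}

\subsection{The monomial filtration}

\begin{prop}\label{prop:filtration}
On a flag model, $\pi^*E_{k,m}$ has a filtration by subbundles whose successive quotients are the line bundles
\[
L(a):=b_1(a)L_1+\dots+b_n(a)L_n,\qquad\text{one for each } a\in\Lambda_m.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Symmetric powers.} Let $I\subset E_{k,\bullet}$ be the ideal of elements of positive weight. By \eqref{eq:leibniz}, each $d_j$ is a derivation modulo $I^2$, so it defines an $\OO_X$-linear map $\Omega_X\to I/I^2$, $df\mapsto d_jf$. Together these $k$ maps give a morphism of algebras
\[
\mathrm{Sym}\big(\Omega_X^{\oplus k}\big)\longrightarrow\bigoplus_{s\geq0}I^s/I^{s+1},
\]
which respects weights if the $j$-th copy of $\Omega_X$ has weight $j$. In \'etale coordinates it matches the two monomial bases, so it is an isomorphism. The powers of $I$ therefore induce a finite filtration of $E_{k,m}$ with graded bundle
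\[
\bigoplus_{l_1+2l_2+\dots+kl_k=m}S^{l_1}\Omega_X\otimes\dots\otimes S^{l_k}\Omega_X.
\]

\emph{Step 2. Line bundles.} In frames adapted to the flag, the transition matrices of $\pi^*\Omega_X$ are triangular. So are those of $\pi^*(S^{l_1}\Omega_X\otimes\dots\otimes S^{l_k}\Omega_X)$ in the associated monomial frames, ordered lexicographically. These monomials are indexed by the $a$ with $\sum_ia_{ij}=l_j$ for all $j$, and the diagonal entry at $a$ is the transition function of $L(a)$. This refines the pull-back of the filtration of Step 1 as required.
\end{proof}

\begin{corol}\label{cor:lower}
If $M$ is a line bundle on $X$ and $D$ is an effective Cartier divisor on $Y$, then
\[
h^0(X,E_{k,m}\otimes M)\geq\sum_{a\in\Lambda_m}(h^0-h^1)\big(Y,\pi^*M+L(a)-D\big).
\]
\end{corol}

\begin{proof}
For an exact sequence $0\to V'\to V\to V''\to0$, the long exact sequence gives
\[
(h^0-h^1)(V)=(h^0-h^1)(V')+(h^0-h^1)(V'')+\dim\operatorname{coker}\big(H^1(V)\to H^1(V'')\big).
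\]
By Proposition~\ref{prop:filtration}, the sum in the statement is thus at most $(h^0-h^1)(Y,W)$, where $W=\pi^*(E_{k,m}\otimes M)(-D)$. Finally, $h^0(Y,W)\leq h^0(X,E_{k,m}\otimes M)$ by \eqref{eq:pullback}, since $D$ is effective.
\end{proof}

\section{Cohomology of nearby line bundles}\label{sec:lipschitz}

The next lemma takes the place of the Morse inequalities. It involves no positivity, and the value of its constant will not matter.

\begin{lem}\label{lem:lipschitz}
Let $B_1,\dots,B_s$ be line bundles on a projective scheme $Z$ of dimension at most $n$. For $u\in\mathbb{Z}^s$, write $B_u=\sum u_iB_i$ and $|u|=\sum|u_i|$. There is a constant $C$ such that, for all $q$ and all $u,v\in\mathbb{Z}^s$,
\[
\big|h^q(Z,B_{u+v})-h^q(Z,B_u)\big|\leq C\,|v|\,(1+|u|+|v|)^{n-1}.
\]
\end{lem}

\begin{proof}
We use induction on $n$, starting from $n=0$, where all line bundles are trivial and the left side vanishes.

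Let $n\geq1$. Each $B_i$ is a difference of two very ample line bundles. Choosing sections of these that vanish at no associated point of $Z$, we write $B_i=D_i-D_i'$ with $D_i,D_i'$ effective Cartier divisors, of dimension at most $n-1$. Let $D$ be one of these $2s$ divisors. The induction hypothesis on $D$, with $u=0$, gives $h^q(D,B_w|_D)\leq C'(1+|w|)^{n-1}$ for all $q$ and $w$, with $C'$ a constant. The restriction sequence to $D$ then yields
\[
\big|h^q(Z,B_w)-h^q(Z,B_w-D)\big|\leq h^{q-1}(D,B_w|_D)+h^q(D,B_w|_D)\leq2C'(1+|w|)^{n-1}.
\]
Suppose that $w'$ is obtained from $w$ by adding $1$ to the $i$-th coordinate. Then $B_{w'}-D_i=B_w-D_i'$, so
\[
\big|h^q(Z,B_{w'})-h^q(Z,B_w)\big|\leq4C'\big(1+\max(|w|,|w'|)\big)^{n-1}.
\]
Now join $u$ to $u+v$ by $|v|$ unit steps. Every point $w$ on this path satisfies $|w|\leq|u|+|v|$, and the lemma follows by summing.
\end{proof}

\section{Monomials and simplexes}\label{sec:monomials}

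We now show that the exponents $b_1(a),\dots,b_n(a)$ of a typical monomial are nearly equal. The reason is that $\sum1/j$ diverges while $\sum1/j^2$ converges.

\begin{nota}\label{nota:tau}
Let $\EE_m$ denote the average over $a\in\Lambda_m$. We put
\[
\tau=\frac{mH_k}{N},\qquad\delta(a)=\sum_{i=1}^n|b_i(a)-\tau|.
\]
\end{nota}

\begin{prop}\label{prop:concentration}
Fix $k\geq2$. As $m\to\infty$, we have
\begin{enumerate}
\item $\displaystyle|\Lambda_m|\sim\frac{m^{N-1}}{(N-1)!\,(k!)^n}$;
\item $\displaystyle\limsup_{m\to\infty}\,\EE_m\big[(\delta/\tau)^r\big]\leq\Big(\frac{4n^2}{H_k}\Big)^r$ for $1\leq r\leq n$.
\end{enumerate}
\end{prop}

We first treat the continuous analogue. Let $u$ be a uniform random point of the simplex $\Delta=\{u\in\mathbb{R}_{\geq0}^N:\sum u_s=1\}$. Its moments are given by Dirichlet's classical integral:
\begin{equation}\label{eq:dirichlet}
\EE[u_1^{\alpha_1}\cdots u_N^{\alpha_N}]=\frac{(N-1)!\;\alpha_1!\cdots\alpha_N!}{(N-1+|\alpha|)!}.
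\end{equation}

\begin{lem}\label{lem:moments}
Let $c\in\mathbb{R}^N$ satisfy $\sum c_s=0$, and let $\|c\|$ be its Euclidean norm. For every even $p\geq2$,
\[
\EE\big[(c\cdot u)^p\big]^{1/p}\leq\frac{p\,\|c\|}{N}.
\]
\end{lem}

\begin{proof}
Let $\sigma_p=\sum_{|\alpha|=p}c^\alpha$, for any $p\geq0$. The multinomial formula and \eqref{eq:dirichlet} give
\[
\EE\big[(c\cdot u)^p\big]=\frac{p!\;\sigma_p}{N(N+1)\cdots(N+p-1)},
\]
so it suffices to show that $|\sigma_p|\leq\|c\|^p$. The logarithmic derivative of $\sum_p\sigma_pz^p=\prod_s(1-c_sz)^{-1}$ gives Newton's identity
\[
p\,\sigma_p=\sum_{r=1}^p\Big(\sum_sc_s^r\Big)\sigma_{p-r}.
\]
Here $|\sum_sc_s^r|\leq\|c\|^r$: the sum vanishes for $r=1$, and $|c_s|^r\leq c_s^2\|c\|^{r-2}$ for $r\geq2$. Since $\sigma_0=1$, the bound follows by induction on $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
\emph{Step 1. The Riemann sum.} Send $a\in\Lambda_m$ to the point $u(a)=(j\,a_{ij}/m)_{i,j}$ of $\Delta$. Forgetting the coordinate $u_{11}$ identifies $\Delta$ with a simplex of volume $1/(N-1)!$ in $\mathbb{R}^{N-1}$. Since $a_{11}$ has weight $1$, the points $u(a)$ become exactly the points of this simplex that lie in the lattice $\prod_{(i,j)\neq(1,1)}\frac jm\mathbb{Z}$, whose covolume is $(k!)^n/m^{N-1}$. Convergence of Riemann sums gives (1). It also gives $\EE_m[f(u(a))]\to\EE[f(u)]$ for every continuous function $f$ on $\Delta$.

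\emph{Step 2. The deviation.} Fix $i$. Define $c^i\in\mathbb{R}^N$ by $c^i_{ij}=\frac1j-\frac{H_k}N$, and $c^i_{lj}=-\frac{H_k}N$ for $l\neq i$. Then $b_i(a)-\tau=m\;c^i\cdot u(a)$. The entries of $c^i$ sum to zero, and
\[
\|c^i\|^2=\sum_{j=1}^k\frac1{j^2}-\frac{H_k^2}{N}<2.
\]
By Lemma~\ref{lem:moments}, the $L^{2n}$-norm of $c^i\cdot u$ is at most $4n/N$. Now $\delta(a)/\tau=f(u(a))$ with $f(u)=\frac N{H_k}\sum_i|c^i\cdot u|$. For $r\leq n$ we get $\|f\|_{L^r}\leq\|f\|_{L^{2n}}\leq4n^2/H_k$, and Step 1 applied to $f^r$ gives (2).
\end{proof}

\section{Existence of jet differentials on varieties of general type}\label{sec:existence}

\subsection{The average graded piece}
We compare all the line bundles of Corollary~\ref{cor:lower} with a single one.

\begin{setup}\label{setup}
Fix a flag model $\pi:Y\to X$, an integer $d\geq1$, and a decomposition
\[
d\,\pi^*K_X=P+G,
\]
where $P$ is a line bundle and $G$ is an effective Cartier divisor, possibly zero. Given $k$, $m$ and a line bundle $M$ on $X$, we put
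\[
t=\lfloor\tau/d\rfloor,\qquad F_a=\pi^*M+L(a)-tG\quad(a\in\Lambda_m).
\]
\end{setup}

\begin{prop}\label{prop:average}
There is a constant $C>0$, independent of $k$ and $M$, such that for all $q$,
\[
\limsup_{m\to\infty}\;\frac1{\tau^n}\,\EE_m\big|h^q(Y,F_a)-h^q(Y,tP)\big|\leq\frac C{H_k}.
\]
\end{prop}

\begin{proof}
Since $G=d\sum L_i-P$, we have
\[
F_a-\pi^*M=tP+\sum_{i=1}^n\big(b_i(a)-dt\big)L_i.
\]
Here $t\leq\tau\leq m$ and $\sum_i|b_i(a)-dt|\leq\delta(a)+nd$, with $\delta(a)\leq2m$. Apply Lemma~\ref{lem:lipschitz} to $P,L_1,\dots,L_n$. With a constant $C_0$ that depends only on these bundles, we get
\[
\big|h^q(F_a-\pi^*M)-h^q(tP)\big|\leq C_0\,\delta(a)\,\big(\tau+\delta(a)\big)^{n-1}+O(m^{n-1}).
\]
The same lemma, with $\pi^*M$ added to the list, gives $h^q(F_a)-h^q(F_a-\pi^*M)=O(m^{n-1})$. Both error terms are uniform in $a$, and negligible compared with $\tau^n$.

Put $\eta=4n^2/H_k$. Expanding $(\tau+\delta)^{n-1}$ and applying Proposition~\ref{prop:concentration}\,(2) to each term, we bound the upper limit by $C_0\,\eta\,(1+\eta)^{n-1}$. As $H_k\geq1$, we may take $C=4n^2(1+4n^2)^{n-1}C_0$.
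\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Choice of the decomposition (Kodaira's lemma).} Take any flag model, and a very ample effective divisor $P$ on $Y$. We have $h^0(P,d\,\pi^*K_X|_P)=O(d^{n-1})$ by Lemma~\ref{lem:lipschitz}. On the other hand, $\limsup_d h^0(Y,d\,\pi^*K_X)/d^n>0$ by \eqref{eq:pullback}, because $X$ is of general type. So for some $d\geq 1$, a nonzero section of $d\,\pi^*K_X$ vanishes on $P$. This puts us in Setup~\ref{setup}, with $P$ ample. None of these choices depends on $k$ or $M$.

\emph{Step 2. The lower bound.} Corollary~\ref{cor:lower}, with $D=tG$, gives
\[
h^0(X,E_{k,m}\otimes M)\geq|\Lambda_m|\;\EE_m\big[(h^0-h^1)(Y,F_a)\big].
\]
Apply Proposition~\ref{prop:average} for $q=0$ and $q=1$, and then \eqref{eq:ample}. Since $t\sim\tau/d$, we obtain
\begin{equation}\label{eq:key}
\liminf_{m\to\infty}\frac{h^0(X,E_{k,m}\otimes M)}{|\Lambda_m|\,\tau^n}\geq\frac{(P^n)}{d^n\,n!}-\frac{2C}{H_k}.
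\end{equation}
The right side does not depend on $M$, and it is positive for all large $k$ because $H_k\to\infty$. By Proposition~\ref{prop:concentration}\,(1), the denominator satisfies
\begin{equation}\label{eq:size}
|\Lambda_m|\,\tau^n\sim\rho_k\,\frac{H_k^n}{(k!)^n}\,\frac{m^{n+N-1}}{(n+N-1)!},
\qquad\text{where }\rho_k=\prod_{s=0}^{n-1}\Big(1+\frac sN\Big).
\end{equation}
Since $N=nk$, the theorem follows.
\end{proof}

\subsection{The volume estimate}
To get the best constant, we only have to choose $P$ better. We use Fujita's approximation theorem, which Takagi proved in all characteristics. It was not needed for Theorem~\ref{thm:main}.

\begin{prop}[{\cite[Theorem 0.1]{Tak07}}]\label{prop:fujita}
Let $B$ be a big line bundle on a projective variety $Y_0$ of dimension $n$ over $\kk$, and let $\epsilon>0$. There are a birational morphism of projective varieties $\mu:Y\to Y_0$ and a decomposition $\mu^*B=\alpha+e$ in $N^1(Y)_{\mathbb{Q}}$, with $\alpha$ ample, $e$ effective, and $(\alpha^n)>\vol(B)-\epsilon$.
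\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
\emph{Step 1. The lower bound.} Apply Proposition~\ref{prop:fujita} to the pull-back of $K_X$ to a flag model $Y_0$. This line bundle has volume $\vol(K_X)$ by \eqref{eq:pullback}. The composite $\pi:Y\to X$, with the pulled-back flag, is again a flag model. Choose $d$ such that $de$ is the class of an effective Cartier divisor $G$. Then $P=d\,\pi^*K_X-G$ has class $d\alpha$, so it is ample and $(P^n)/d^n>\vol(K_X)-\epsilon$.

The proof of \eqref{eq:key} applies to any instance of Setup~\ref{setup} with $P$ ample. Together with \eqref{eq:size}, it shows that the left side of \eqref{eq:introvol} is at least
\[
\frac{\rho_k\,H_k^n}{n!\,(k!)^n}\Big(\vol(K_X)-\epsilon-\frac{C_\epsilon}{H_k}\Big),\qquad\text{where } C_\epsilon=2\,n!\,C.
\]
We have $\rho_k\geq1$ and $H_k\geq\log k$. This proves \eqref{eq:introvol} when its right side is positive, and otherwise there is nothing to prove.

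\emph{Step 2. The upper bound.} Take Setup~\ref{setup} with $d=1$, $P=\pi^*K_X$, $G=0$ and $M=\OO_X$, so that $F_a=L(a)$. By \eqref{eq:pullback} and Proposition~\ref{prop:filtration}, $h^0(X,E_{k,m})\leq\sum_ah^0(Y,F_a)$. Also $h^0(Y,tP)=h^0(X,tK_X)$. Proposition~\ref{prop:average} for $q=0$ and \eqref{eq:size} now give a constant $C'$, independent of $k$, with
\[
\vol(E_{k,\bullet})\leq\frac{\rho_k\,H_k^n}{n!\,(k!)^n}\Big(\vol(K_X)+\frac{C'}{H_k}\Big).
\]
As $k\to\infty$, we have $\rho_k\to1$ and $H_k\sim\log k$. Since $\epsilon$ is arbitrary in \eqref{eq:introvol}, the two bounds give the stated equivalent for $\vol(E_{k,\bullet})$.
\end{proof}

\end{document}
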